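\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Perp-Sets of an Arbitrary System of Qudits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The description of the perp-sets of a single qudit of square-free dimension is extended to any number of qudits of arbitrary dimensions and to the perp-set of any family of Pauli operators. Exact formulae are given for the number of maximal commuting sets in a perp-set and for the least number of them which cover it. For $n$ qudits of dimension $d$, the largest number of pairwise non-commuting operators in the perp-set of an operator is shown to be polynomially bounded in $n$ if, and only if, $d$ is a prime power. The exponent of growth then lies between $\lfloor d/2\rfloor$ and $d-1$, whereas the earlier constructions known to us give an exponent logarithmic in $d$. For $d=3$ and $d=5$ the exponent is exactly $d-1$.
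\par\medskip\noindent
{\bf Keywords:} Qudit -- Generalized Pauli Group -- Symplectic Module -- Non-Commuting Set -- Partial Ovoid
\end{abstract}

\section{Introduction}
Whether two generalized Pauli operators commute is decided by an alternating form on a finite module, so questions about these operators can be put in geometric terms. A model result is due to Havlicek and Saniga \cite[Theorem 2]{hs1}. For a single qudit of square-free dimension $d$ they counted the points of the projective line over $\bZ_d$ which contain a given vector, and proved that the union of these points is the perp-set of that vector. Their count answers three questions at once: how many maximal commuting sets a perp-set contains, how many commuting sets are needed to cover it, and (cf.\ \cite{sy}) how many pairwise non-commuting operators it can hold. For other systems the three answers differ.

The first two questions are well understood for a single qudit of any dimension \cite{hs2,alb} and for qudits of one prime dimension \cite{thas}. For equal dimensions, the total number of maximal commuting sets is the degree of a classical Hecke operator \cite{and}, and in the prime-power case a cover is constructed in \cite{zkbv}. Small mixed systems were enumerated by computer in \cite{pla}. A related extremal problem on abelian covers of groups is treated in \cite{lec}.

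Much less is known about the third question. Sarkar and Yoder \cite{sy} settled it for one qudit and discussed bounds for several. For $n$ qudits of prime dimension $p$ it asks for the largest partial ovoid of the polar space $W(2n-1,p)$. The answer is $2n+1$ for $p=2$. For odd $p$, Chin \cite{chin} gave the lower bound $np+1$, and the rank method of Blokhuis and Moorhouse gives $O(n^{p-1})$ \cite{bm,bbir}. The best construction known to us for large $n$ is the twisted tensor embedding of a projective line, which underlies the example in $W(7,q)$ listed in \cite[Table 1]{cdps}. It yields $p^m+1$ operators on $2^{m-1}$ qudits for odd $m$, and hence the exponent $\log_2p$. Matrices of low rank with zero diagonal and non-zero entries elsewhere are constructed in \cite{gro,bukh,ry}, but these need not be alternating, as a matrix of commutators must be.

We shall answer the first two questions exactly, for every system of qudits and every perp-set (Theorem~\ref{thm:exact}). For the third we raise the exponent to $\lfloor d/2\rfloor$, which for prime powers is within a factor of two of the truth (Theorem~\ref{thm:general}). We then determine the exponent for $d=3$ and $d=5$, and show that no polynomial bound holds unless $d$ is a prime power (Theorem~\ref{thm:particular}).

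\section{The Pauli group $G$ of a system of qudits}
Let $d_1,\ldots,d_n>1$ be integers. On the $i$-th qudit the shift and clock operators act by $X_i|s\rangle=|s+1\rangle$ and $Z_i|s\rangle=\exp(2\pi\mathrm{i}s/d_i)|s\rangle$, where $s\in\bZ_{d_i}$. These operators generate the \emph{Pauli group} $G$. Up to a scalar, each element of $G$ equals $\prod_iX_i^{b_i}Z_i^{c_i}$ for a unique vector
\[
 x=(b_1,c_1,\ldots,b_n,c_n)\in V:=\bZ_{d_1}^2\oplus\cdots\oplus\bZ_{d_n}^2 .
\]
The group commutator of two operators with vectors $x,x'$ is the scalar $\exp(2\pi\mathrm{i}[x,x'])$, where
\begin{equation}\label{eq:form}
 [x,x']:=\sum_{i=1}^n\frac{c_ib_i'-c_i'b_i}{d_i}\in\bQ/\bZ .
\end{equation}
So the centralizer of a family of operators corresponds to the \emph{perp-set}
\[
 P=\Omega^\perp:=\{x\in V:[x,v]=0\mbox{ for all }v\in\Omega\}
\]
of their set of vectors $\Omega$. A set of vectors is \emph{commuting} if any two of them are orthogonal, and \emph{non-commuting} if no two distinct ones are. We write $\lambda(P)$ for the number of maximal commuting subsets of $P$, $\kappa(P)$ for the least number of commuting sets with union $P$, and $\nu(P)$ for the largest size of a non-commuting subset of $P$.

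\section{A symplectic module associated with a perp-set}
A \emph{symplectic module} is a finite abelian group $Q$ with a non-degenerate alternating form into $\bQ/\bZ$. We use the following standard facts; see, e.\,g., \cite{ta}. Every subgroup $T$ satisfies $|T||T^\perp|=|Q|$ and $T^{\perp\perp}=T$. The maximal commuting sets are the subgroups $L=L^\perp$, called \emph{Lagrangians}. If $T$ is \emph{isotropic}, i.\,e., $T\subset T^\perp$, then $T^\perp/T$ is a symplectic module whose Lagrangians correspond to those of $Q$ containing $T$. Finally, $Q$ is an orthogonal sum of \emph{planes} $\langle e,f\rangle\cong\bZ_{p^i}^2$ with $p$ prime and $[e,f]=p^{-i}$. The number of planes of exponent $p^i$ is the \emph{multiplicity} $\mu_i=\mu_i(p)$.

With a perp-set $P=\Omega^\perp$ we associate the symplectic module
\[
 Q:=P/(P\cap P^\perp).
\]
The maximal commuting subsets of $P$ are the preimages of the Lagrangians of $Q$. If $\Omega$ is commuting, they are precisely the Lagrangians of $V$ which contain $\Omega$.

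Suppose, for instance, that all $d_i$ equal $d$ and $\Omega=\{v\}$. Let $g$ be the greatest common divisor of $d$ and the coordinates of $v$. Then $v=ge$ for a vector $e$ of order $d$, and there is an $f$ with $[e,f]=1/d$. Splitting off $\langle e,f\rangle$ gives
\begin{equation}\label{eq:single}
 v^\perp=\langle e,(d/g)f\rangle\oplus\bZ_d^{2n-2},\qquad Q\cong\bZ_g^2\oplus\bZ_d^{2n-2}.
\end{equation}
Thus unequal dimensions occur even if one starts with equal ones.

For the rest of this section let $Q$ be annihilated by $p^\eps$; we allow $\mu_\eps=0$. Its \emph{top} $W:=p^{\eps-1}Q$ is a vector space of dimension $2\mu_\eps$ over $\bF_p$. It carries the non-degenerate alternating form
\[
 (p^{\eps-1}x\mid p^{\eps-1}y):=p^{\eps-1}[x,y]\in p^{-1}\bZ/\bZ\cong\bF_p .
\]
Orthogonal complements for this form are denoted by $T^\circ$, and the terms isotropic and Lagrangian \emph{subspace} refer to it. For every subspace $T\subset W$ we have
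\begin{equation}\label{eq:perp}
 T^\perp=\{x\in Q:p^{\eps-1}x\in T^\circ\}.
\end{equation}

\begin{lem}\label{lem:reduce}
Let $\eps\geq2$, let $S$ be an isotropic subspace of $W$ of dimension $j$, and put $T:=S^\circ$. Then $T\subset W\subset T^\perp$, and $Q':=T^\perp/T$ is annihilated by $p^{\eps-1}$. Its multiplicities are
\[
 \mu'_{\eps-1}=\mu_{\eps-1}+j,\qquad \mu'_{\eps-2}=\mu_{\eps-2}+\mu_\eps-j,\qquad \mu'_i=\mu_i\quad(i<\eps-2),
\]
where the index $0$ is ignored. Moreover, $W/T$ is an isotropic subspace of dimension $j$ of the top $p^{\eps-2}Q'$.
\end{lem}
\begin{proof}
The symplectic group of $W$ is transitive on isotropic subspaces of a given dimension. It is generated by transvections, and these lift to the sum of the planes of exponent $p^\eps$. So we can choose generators $e_i,f_i$ of such planes, without changing the other planes, such that $S$ is spanned by the $p^{\eps-1}e_i$ with $i\leq j$. By (\ref{eq:perp}), $T^\perp$ is generated by the other planes together with $e_i,pf_i$ for $i\leq j$ and $pe_i,pf_i$ for $i>j$. Modulo $T$ these pairs generate planes of exponent $p^{\eps-1}$ and $p^{\eps-2}$, respectively. Finally, $W/T$ is spanned by the vectors $p^{\eps-2}(pf_i)$ with $i\leq j$.
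\end{proof}

\begin{lem}\label{lem:count}
Let $\dim W=2m$ and let $K$ be an isotropic subspace of dimension $k$. The number of isotropic subspaces $S$ of dimension $j$ with $S^\circ\cap K=0$ is zero for $j<k$, and for $k\leq j\leq m$ it is
\begin{equation}\label{eq:gamma}
 \gamma_p(m,j,k):=p^{k(2m-j)-k(k-1)/2}\prod_{i=0}^{j-k-1}\frac{p^{2(m-k-i)}-1}{p^{i+1}-1}.
\end{equation}
\end{lem}
\begin{proof}
The condition means $S+K^\circ=W$. It forces $S_0:=S\cap K^\circ$ to have dimension $j-k$ and to meet $K$ trivially. The product in (\ref{eq:gamma}) counts the isotropic subspaces of dimension $j-k$ in $K^\circ/K$, and each has $p^{k(j-k)}$ lifts $S_0$.

Fix $S_0$. In $S_0^\circ/S_0$ choose hyperbolic pairs $e_i,f_i$ ($i\leq k$) such that the $e_i$ span the image of $K$. The orthogonal complement $H$ of these pairs has dimension $2(m-j)$. The possible spaces $S/S_0$ are the isotropic ones among those with a basis $f_i+\sum_la_{il}e_l+u_i$, where $u_i\in H$, and such a basis is unique. Isotropy prescribes the differences $a_{il}-a_{li}$ and nothing else. This leaves $p^{2k(m-j)+k(k+1)/2}$ choices, and (\ref{eq:gamma}) follows.
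\end{proof}

\section{Maximal commuting sets and the covering of a perp-set}
We can now count and cover without any restriction on the dimensions.

\begin{thm}\label{thm:exact}
Let $P=\Omega^\perp$ be any perp-set and $Q=P/(P\cap P^\perp)$. For each prime $p$ dividing $|Q|$ let $\mu_1,\ldots,\mu_\eps$ be the multiplicities of $Q$, where $\mu_\eps>0$. Then the following hold:
\begin{enumerate}
\item The number of maximal commuting subsets of $P$ is
\begin{equation}\label{eq:lambda}
 \lambda(P)=\prod_p\ \sum_{j_\eps,\ldots,j_1}\ \prod_{i=1}^{\eps}\gamma_p(m_i,j_i,j_{i+1}).
\end{equation}
Here $m_i=j_i=0$ for $i>\eps$ and $m_i:=\mu_i+j_{i+1}+m_{i+2}-j_{i+2}$ for $i\leq\eps$. The sum is over all integers with $j_{i+1}\leq j_i\leq m_i$ and $j_1=m_1$.
\item The least number of commuting sets with union $P$ is
\begin{equation}\label{eq:kappa}
 \kappa(P)=\sqrt{|Q|}\,\prod_p\big(1+p^{-\mu_\eps(p)}\big).
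\end{equation}
\item The perp-set has $(d_1\cdots d_n)^2/|\langle\Omega\rangle|$ vectors.
\end{enumerate}
\end{thm}
\begin{proof}
The Lagrangians of $Q$ are the direct sums of Lagrangians of its primary parts. We use this in both (a) and (b).

Ad (a): We may assume that $Q$ is a $p$-group. For a Lagrangian $L$, the subspace $S:=p^{\eps-1}L$ of $W$ is isotropic, and $L=L^\perp$ gives $L\cap W=S^\circ$. We count, more generally, the Lagrangians which meet a given isotropic subspace $K\subset W$ of dimension $k$ trivially. This is the condition $S^\circ\cap K=0$.

If $\eps=1$ then $L=S$, and the number is $\gamma_p(\mu_1,\mu_1,k)$. If $\eps\geq2$, there are $\gamma_p(\mu_\eps,j,k)$ choices for $S$ in dimension $j$. The Lagrangians belonging to $S$ are those with $L\cap W=T:=S^\circ$. They correspond to the Lagrangians of $T^\perp/T$ which meet $W/T$ trivially. By Lemma~\ref{lem:reduce}, this is the same problem with $\eps-1$, $\mu'$ and $j$ in place of $\eps$, $\mu$ and $k$. Starting from $k=0$ and iterating, we obtain (\ref{eq:lambda}); the number $m_i$ is the multiplicity of $p^i$ at the moment when $p^i$ has become the top level.

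Ad (b): Consider the elements of $Q$ whose order is the exponent of $Q$. Their proportion in $Q$ is $\prod_p(1-p^{-2\mu_\eps})$. Their proportion in a Lagrangian is at most $\prod_p(1-p^{-\mu_\eps})$, since for each $p$ the subspace $S$ from (a) has dimension at most $\mu_\eps$. As a Lagrangian has $\sqrt{|Q|}$ elements, $\kappa(P)$ is at least the value in (\ref{eq:kappa}).

For the converse we may assume that $Q$ has exponent $p^\eps$. Put $\mu:=\mu_\eps$. We prove the following by induction on $\eps$.
\begin{quote}
$Q$ is covered by at most $(1+p^{-\mu})\sqrt{|Q|}$ Lagrangians. For any Lagrangian subspace $\Sigma\subset W$, the elements $x$ with $\langle x\rangle\cap\Sigma=0$ are covered by at most $\sqrt{|Q|}$ Lagrangians.
\end{quote}
Identify $W$ with $\bF_{p^\mu}^2$, the form being the trace of the determinant. Its one-dimensional subspaces over $\bF_{p^\mu}$ are Lagrangian subspaces $S_0,S_1,\ldots,S_{p^\mu}$ which partition the non-zero vectors. By transitivity we may take $S_0=\Sigma$. This settles $\eps=1$.

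Let $\eps\geq2$, and let $R$ be the sum of the planes of exponent $p^{\eps-1}$ in $Q$. Choose complementary Lagrangian subspaces $U,U'$ of $p^{\eps-2}R$; both are zero if $R=0$. Put $U_1:=U'$ and $U_i:=U$ for $i\neq1$. By Lemma~\ref{lem:reduce} and its proof, $S_i^\perp/S_i$ has exponent $p^{\eps-1}$, and $(W+U_i)/S_i$ is a Lagrangian subspace of its top. The induction hypothesis yields a family $\cL_i$ of at most $p^{-\mu}\sqrt{|Q|}$ Lagrangians of $Q$ which covers every $x$ satisfying
\begin{equation}\label{eq:covered}
 x\in S_i^\perp\quad\mbox{and}\quad\langle x\rangle\cap(W+U_i)\subset S_i .
\end{equation}
Let $x\neq0$, and let $y$ generate the subgroup of order $p$ of $\langle x\rangle$. Then $p^{\eps-1}x\in\langle y\rangle\cap W$. Also $\langle x\rangle\cap(W+U_i)\subset\langle y\rangle$, because $p$ annihilates $W+U_i$. There are two cases.

If $y\in W$ then $y\in S_i$ for some $i$, and (\ref{eq:covered}) holds for this $i$ by (\ref{eq:perp}). If $y\notin W$ then $p^{\eps-1}x=0$, so $x$ lies in every $S_i^\perp$. Since $(W+U_1)\cap(W+U_2)=W$, condition (\ref{eq:covered}) holds for $i=1$ or $i=2$.

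So the $p^\mu+1$ families cover $Q$, and $\cL_0$ is needed only if $y\in\Sigma$. This completes the induction.

Ad (c): This is $|T||T^\perp|=|V|$ for $T=\langle\Omega\rangle$.
\end{proof}

For one qudit of square-free dimension, (\ref{eq:single}) gives $Q\cong\bZ_g^2$, and the Lagrangians of $V$ are the points of the projective line. Both (\ref{eq:lambda}) and (\ref{eq:kappa}) become $\prod_{p\mid g}(p+1)$, and $|v^\perp|=dg$. This is Theorem~2 of \cite{hs1}.

As a further example take two qudits of dimension $4$. For $P=V$, the terms $j_2=0,1,2$ in (\ref{eq:lambda}) give $1+30+120=151$ maximal commuting sets, and $\kappa=20$. For the perp-set of $X_1^2$ we have $Q\cong\bZ_2^2\oplus\bZ_4^2$. It contains $3+36=39$ maximal commuting sets, and $\kappa=12$. The values $151$ and $39$, including their splittings, agree with \cite[Table 1]{pla}.

\section{Non-commuting sets in a perp-set}
From now on all qudits have the same dimension $d$. We multiply (\ref{eq:form}) by $d$, so that the form takes its values in $\bZ_d$, and we write $\nu_d(n):=\nu(\bZ_d^{2n})$. This function is non-decreasing in $n$. By (\ref{eq:single}), every vector $v$ satisfies
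\begin{equation}\label{eq:sandwich}
 \nu_d(n-1)\leq\nu(v^\perp)\leq\nu_d(n),
\end{equation}
so it suffices to study $\nu_d$. Logarithms without a base are natural, $n$ is assumed large, and $c$, $C$ and all implied constants are positive and depend only on $d$.

For a power $q$ of a prime $p$ we need the polynomial $\theta_q(w):=\binom{w-1}{q-1}$. As $(1+\xi)^q\equiv1+\xi^q\pmod p$, its values at the integers have period $q$ modulo $p$. Evaluation at $w=1,\ldots,q$ therefore shows that
\begin{equation}\label{eq:theta}
 \theta_q(w)\equiv\begin{cases}1&\mbox{if }q\mid w,\\0&\mbox{otherwise}\end{cases}\pmod p .
\end{equation}

Part (b) of the next theorem is the usual rank argument of \cite{fw,bm}. The new assertion is (a). Its proof borrows the hashing of prefixes from randomized protocols for comparing two integers \cite{kn}.

\begin{thm}\label{thm:general}
Let $d>1$. Then the following hold:
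\begin{enumerate}
\item $\nu_d(n)\geq c\,(n/\log^2n)^{\lfloor d/2\rfloor}$.
\item If $d$ is a prime power then $\nu_d(n)\leq\binom{2n+d-1}{d-1}$.
\end{enumerate}
\end{thm}
\begin{proof}
Ad (a): Put $\ell:=\lfloor d/2\rfloor$, let $k\geq1$, and put $m:=\lceil3k\,2^{k/\ell}\rceil$. We use $k\ell$ registers of $m$ qudits each, labelled by the pairs $(i,j)$ with $1\leq i\leq k$ and $1\leq j\leq\ell$. Choose independent, uniformly random maps
\[
 h_{ij}:\{0,1\}^{i-1}\to\{1,\ldots,m\}.
\]
To a word $x\in\{0,1\}^k$ we assign the following operator. In register $(i,j)$ it acts only on the qudit with number $h_{ij}(x_1,\ldots,x_{i-1})$, namely as $X$ if $x_i=0$ and as $Z$ if $x_i=1$. The corresponding vectors $v_x$ satisfy
\begin{equation}\label{eq:hash}
 [v_x,v_y]=\sum(x_i-y_i),
\end{equation}
where the sum is over all $(i,j)$ with $h_{ij}(x_1,\ldots,x_{i-1})=h_{ij}(y_1,\ldots,y_{i-1})$.

Let $x\neq y$ first differ at position $i_0$. The registers with $i<i_0$ contribute nothing to (\ref{eq:hash}). Those with $i=i_0$ contribute $\pm\ell$ in total. For $i>i_0$ the two prefixes differ, so these registers enter the sum independently, each with probability $1/m$, and each contributes $0$ or $\pm1$. If fewer than $\ell$ of them enter, the sum is an integer whose absolute value lies between $1$ and $2\ell-1<d$. Hence
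\[
 \Pr\big([v_x,v_y]=0\big)\leq\binom{k\ell}{\ell}m^{-\ell}\leq(3k/m)^\ell\leq2^{-k}.
\]
For some choice of the maps, there are thus at most $2^{k-1}$ pairs $\{x,y\}$ with $[v_x,v_y]=0$. Deleting one word from each such pair shows that $\nu_d(k\ell m)\geq2^{k-1}$.

Given $n$, take the largest $k$ with $k\ell m\leq n$. Then $k=O(\log n)$ and $n=O(k^22^{k/\ell})$, which proves (a).

Ad (b): Let $d$ be a power of $p$. Lift the vectors $v_1,\ldots,v_N$ of a non-commuting set, and the form, to the integers. By (\ref{eq:theta}), the matrix with entries $\theta_d([v_i,v_j])$ is the identity modulo $p$, so it is non-singular over $\bQ$. The $N$ polynomials $y\mapsto\theta_d([v_i,y])$ are therefore linearly independent. They have $2n$ variables and degree at most $d-1$, whence the bound.
\end{proof}

\section{Two particular cases: $d$ is not a prime power, or is an odd one}
In both cases we shall obtain non-commuting sets from polynomials of low degree. For $s\in\{0,\pm1\}^k$ we write $z=z(s):=(s_1^2,\ldots,s_k^2)\in\{0,1\}^k$.

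\begin{lem}\label{lem:signs}
Let $t\leq k$, let $g_1,\ldots,g_k\in\bZ_d[z_1,\ldots,z_k]$ have degree less than $t$, and put
\begin{equation}\label{eq:F}
 F(s):=\sum_{j=1}^ks_j\,g_j(z(s)).
\end{equation}
For every integer $a\geq2$ there are vectors $v_x$, $x\in\{1,\ldots,a\}^k$, on $\binom kta^t$ qudits such that
\[
 [v_x,v_y]=F\big(\sgn(x_1-y_1),\ldots,\sgn(x_k-y_k)\big).
\]
\end{lem}
\begin{proof}
Each monomial of $F$ is odd in $s$ and involves at most $t$ coordinates. Assign it to a $t$-element set $J$ containing these coordinates. The monomials assigned to $J$ define a skew-symmetric matrix $M$ with zero diagonal, indexed by $\{1,\ldots,a\}^J$. Write $M=U-U^{\mathrm T}$ with $U$ strictly upper triangular. On $a^t$ qudits, give the index $\xi$ the $\xi$-th unit vector as its $X$-exponents and the $\xi$-th row of $U$ as its $Z$-exponents. The form then takes the value $U_{\xi\eta}-U_{\eta\xi}=M_{\xi\eta}$ on $\xi,\eta$. Concatenate these vectors over all $J$.
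\end{proof}

If $F(s)\neq0$ for all $s\neq0$, these $a^k$ vectors form a non-commuting set. The next lemma provides such an $F$ of degree about $k/2$. Its last step is the character-sum argument for additive bases of Alon, Linial and Meshulam \cite{alm}. We also use the base packing theorem of Edmonds (see \cite[Chapter 42]{sch}): \emph{matroids with rank functions $\rho_1,\ldots,\rho_M$ on a finite set $E$ have pairwise disjoint bases if, and only if, $\sum_i(\rho_i(E)-\rho_i(Y))\leq|E\setminus Y|$ for all $Y\subset E$.}

\begin{lem}\label{lem:half}
Let $d$ be a power of an odd prime $p$, let $k$ be sufficiently large, and put $t:=\lceil k/2+\sqrt{2k\log k}\,\rceil$. Then there is a function $F$ as in Lemma~\ref{lem:signs} with $F(s)=\pm1$ for all $s\neq0$.
\end{lem}
\begin{proof}
Put $E:=\{0,1\}^k\setminus\{0\}$ and $H_j:=\{z\in E:z_j=1\}$. We shall partition $E$ into sets $E_j\subset H_j$ and find $g_j$ of degree less than $t$ which is $\pm1$ on $E_j$ and $0$ on $H_j\setminus E_j$. Then for $s\neq0$ exactly one term of (\ref{eq:F}) is non-zero, and it equals $\pm1$.

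The multilinear monomials in the variables other than $z_j$ form a basis of the module of all functions $H_j\to\bZ_d$. Let $\Gamma_j$ be the quotient of this module by the polynomials of degree less than $t$. It is free of rank
\[
 R=\sum_{i\geq t}\binom{k-1}{i}\leq2^{k-1}k^{-4},
\]
by Hoeffding's inequality. Let $u_z\in\Gamma_j$ be the class of the indicator function of $z\in H_j$. These classes generate $\Gamma_j$, and a function $\varphi$ on $H_j$ has degree less than $t$ if, and only if, $\sum_z\varphi(z)u_z=0$. As $d$ is odd, we can fix an integer $m=O(k)$ with
\begin{equation}\label{eq:m}
 \Big(\sum_{b=0}^{d-1}|\cos(2\pi b/d)|^m\Big)^R\leq\big(1+(d-1)\cos^m(\pi/d)\big)^R<2 .
\end{equation}
For large $k$ we have $kmR\leq2^{k-1}$.

First we choose the partition. For $Y\subset E$ let $\rho_j(Y)$ be the dimension of the subspace of $\Gamma_j/p\Gamma_j$ spanned by the $u_z$ with $z\in Y\cap H_j$. This is the rank function of a matroid of rank $R$ on $E$. The substitutions $z_i\mapsto1-z_i$ ($i\neq j$) preserve degrees. So they generate a group of automorphisms of this matroid which is transitive on $H_j$. Every image of a fixed base meets $Y$ in at most $\rho_j(Y)$ elements. Averaging over the group gives $R|Y\cap H_j|/2^{k-1}\leq\rho_j(Y)$, whence
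\[
 \sum_{j=1}^km\big(R-\rho_j(Y)\big)\leq\frac{kmR}{2^{k-1}}\,|E\setminus Y|\leq|E\setminus Y|.
\]
We apply the base packing theorem to $m$ copies of each of the $k$ matroids, and obtain pairwise disjoint bases $B_{j1},\ldots,B_{jm}\subset H_j$, $1\leq j\leq k$. Since $d$ is a power of $p$, each $B_{ji}$ indexes a basis of $\Gamma_j$ over $\bZ_d$. Let $E_j$ contain $B_j:=\bigcup_iB_{ji}$, and put each remaining $z\in E$ into some $E_j$ with $z_j=1$.

Next we choose the signs. Fix $j$, and let $\varphi(z)$, $z\in B_j$, be independent uniform signs. For every $\beta\in\Gamma_j$, Fourier inversion gives
\begin{equation}\label{eq:fourier}
 |\Gamma_j|\,\Pr\Big(\sum_{z\in B_j}\varphi(z)u_z=\beta\Big)=\sum_\chi\overline{\chi(\beta)}\prod_{z\in B_j}\operatorname{Re}\chi(u_z),
\end{equation}
where $\chi$ ranges over the characters of $\Gamma_j$. By the inequality of arithmetic and geometric means,
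\[
 \sum_\chi\prod_{z\in B_j}|\operatorname{Re}\chi(u_z)|\leq\frac1m\sum_{i=1}^m\sum_\chi\prod_{z\in B_{ji}}|\operatorname{Re}\chi(u_z)|^m .
\]
A character takes arbitrary $d$-th roots of unity as its values on a basis. So each inner sum equals the left-hand side of (\ref{eq:m}), which is less than $2$. The trivial character contributes $1$, and hence (\ref{eq:fourier}) is positive for every $\beta$.

Finally, put $\varphi:=1$ on $E_j\setminus B_j$ and $\varphi:=0$ on $H_j\setminus E_j$. By what we have just shown, the signs on $B_j$ can be chosen so that $\sum_z\varphi(z)u_z=0$. Then $\varphi$ is given by a polynomial $g_j$ of degree less than $t$, as required.
\end{proof}

Part (a) of the following theorem is an alternating counterpart of Grolmusz's matrices \cite{gro}. Like those, it rests on the representation of the OR function by Barrington, Beigel and Rudich \cite{bbr}. We add a binary search, which makes the polynomial odd.

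\begin{thm}\label{thm:particular}
The following hold:
\begin{enumerate}
\item If $d$ has $r\geq2$ distinct prime divisors then
\[
 \nu_d(n)\geq\exp\Big(c\,\frac{(\log n)^r}{(\log\log n)^{2r-1}}\Big).
\]
\item If $d$ is an odd prime power then
\[
 \nu_d(n)\geq n^{2\lfloor\log_2d\rfloor}\exp\big(-C(\log n)^{2/3}(\log\log n)^{1/3}\big).
\]
\end{enumerate}
\end{thm}
\begin{proof}
Ad (a): Let $k$ be a large power of $2$, and let $q$ be a power of a prime $p$. For an interval $I$ of coordinates put $w_I:=\sum_{i\in I}z_i$, and write $w$ for the sum of all $z_i$. On $\{0,1\}^k$ we have $\theta_q(w_I)=\sum_{i<q}(-1)^{q-1-i}\binom{w_I}{i}$, and $\binom{w_I}{i}$ is an elementary symmetric polynomial. So $\theta_q(w_I)$ is an integer polynomial in $z$ of degree less than $q$.

Starting with all coordinates, halve the current interval repeatedly. Pass to its left half $I$ if $q\nmid w_I$, and to its right half otherwise. If $q\nmid w$, then the sum over the current interval is never divisible by $q$, so the search ends at a coordinate $j$ with $z_j=1$.

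For each $j$ let $g_j$ be the product, along the path to $j$, of the factors $1-\theta_q(w_I)$ for steps to the left and $\theta_q(w_I)$ for steps to the right. Its degree is less than $q\log_2k$. By (\ref{eq:theta}), $g_j(z)$ is $1$ modulo $p$ if the search ends at $j$, and $0$ modulo $p$ otherwise. Thus $F_q:=\sum_js_jg_j$ is $\pm1$ modulo $p$ whenever $q\nmid w$.

Let $p_1,\ldots,p_r$ be the prime divisors of $d$, and let $q_i$ be the least power of $p_i$ exceeding $k^{1/r}$. Put
\[
 F:=\sum_{i=1}^r(d/p_i)\,F_{q_i}\pmod d .
\]
If $s\neq0$ then $1\leq w\leq k<q_1\cdots q_r$, so some $q_i$ does not divide $w$. The $i$-th summand is then non-zero in $\bZ_d$. As the summands lie in different primary parts of $\bZ_d$, we get $F(s)\neq0$.

Lemma~\ref{lem:signs}, with $t=O(k^{1/r}\log k)$ and $a=k$, gives $k^k$ pairwise non-commuting operators on at most $k^{2t}=\exp(O(k^{1/r}\log^2k))$ qudits. Given $n$, we may therefore take $k$ of order $(\log n/(\log\log n)^2)^r$, and (a) follows.

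Ad (b): Put $\ell:=\lfloor\log_2d\rfloor$. Lemmas~\ref{lem:signs} and~\ref{lem:half} give $a^k$ vectors on at most $2^ka^t$ qudits such that the form is $\pm1$ on any two distinct ones. Concatenate $\ell$ such vectors in all possible ways, multiplying the $X$-exponents in the $i$-th part by $2^i$ for $0\leq i<\ell$. On two different concatenations the form equals $\sum_i2^i\sigma_i$ with $\sigma_i\in\{0,\pm1\}$ not all zero. This is a non-zero integer of absolute value at most $2^\ell-1<d$. Hence
\[
 \nu_d(\ell2^ka^t)\geq a^{k\ell}.
\]
Given $n$, put $k:=\lceil(\log n)^{2/3}(\log\log n)^{1/3}\rceil$ and $a:=\lfloor(n/(\ell2^k))^{1/t}\rfloor$, which tends to infinity. Since $k/t\geq2-O(\sqrt{\log k/k})$ and $\sqrt{\log k/k}\,\log n=O(k)$, we obtain
\[
 k\log a\geq(k/t)\log n-O(k)\geq2\log n-O(k).
\]
This proves (b).
\end{proof}

We have $2\lfloor\log_2d\rfloor=d-1$ for $d=3$ and $d=5$. Together with (\ref{eq:sandwich}), Theorems~\ref{thm:general} and~\ref{thm:particular} now give the following statement about operators.

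\begin{cor}
Fix $d$. For each $n$ take any Pauli operator on $n$ qudits of dimension $d$, and let $N(n)$ be the largest number of pairwise non-commuting Pauli operators which commute with it. Then $N(n)$ is bounded by a polynomial in $n$ if, and only if, $d$ is a prime power. In that case
\[
 n^{\lfloor d/2\rfloor-o(1)}\leq N(n)\leq O(n^{d-1}).
\]
For $d=3$ we have $N(n)=n^{2-o(1)}$, and for $d=5$ we have $N(n)=n^{4-o(1)}$.
\end{cor}

The results carry over to all symplectic polar spaces. A partial ovoid of such a space is a set of pairwise non-orthogonal points.

\begin{cor}
Fix $q=p^h$ with $p$ prime. The largest partial ovoid of $W(2n-1,q)$ has at least $n^{h\lfloor p/2\rfloor-o(1)}$ points. For $p\leq5$ it has $n^{h(p-1)-o(1)}$ points.
\end{cor}
\begin{proof}
Let $\beta_1,\ldots,\beta_h$ be a basis of $\bF_q$ over $\bF_p$. Concatenate $h$ vectors from a non-commuting set in $\bF_p^{2\lfloor n/h\rfloor}$ in all possible ways, multiplying the $X$-exponents in the $i$-th part by $\beta_i$. On two different concatenations the form is a non-trivial $\bF_p$-linear combination of the $\beta_i$. So there is a partial ovoid of size $\nu_p(\lfloor n/h\rfloor)^h$. On the other hand, every partial ovoid has at most $\binom{2n+p-1}{p-1}^h+1$ points \cite{bm,bbir}.
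\end{proof}

\section{Conclusion}
For one qudit of square-free dimension, the invariants $\lambda$, $\kappa$ and $\nu$ of a perp-set coincide. For an arbitrary system the first two are given by (\ref{eq:lambda}) and (\ref{eq:kappa}). The third is polynomially bounded in the number of qudits exactly when their common dimension is a prime power. Its exponent is now known for $d=2,3,5$, and within a factor of two for every prime power. The exact exponent remains open in the other cases, the first of which are $d=4$ (between $2$ and $3$) and $d=7$ (between $4$ and $6$). We have no upper bound matching Theorem~\ref{thm:particular}\,(a), and it would be useful to have explicit versions of the probabilistic constructions in Theorem~\ref{thm:general}\,(a) and Lemma~\ref{lem:half}.

\end{document}
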